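\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Canceling operators in Musielak-Orlicz spaces]{Sobolev inequalities for canceling operators\\ in arbitrary Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 42B20}
\keywords{Musielak-Orlicz spaces, Sobolev inequalities, canceling operators, Riesz potentials, two-weight inequalities}

\begin{abstract}
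A weak-to-strong principle is established for Sobolev inequalities involving elliptic canceling operators of any order, such as the symmetric gradient. It replaces Maz'ya's truncation method, which does not apply to these operators. The underlying generalized Young function is merely measurable in the space variable and obeys no growth condition, and the target measure is arbitrary. A condition on balls is shown to characterize off-diagonal weak-type modular inequalities for Riesz potentials. Every such inequality is then shown to imply the strong-type inequality, in a Lorentz-refined form, for fields subject to a cocanceling constraint. Under a Jensen-type assumption, the condition on balls is also necessary for the Sobolev inequality. Special cases include the Musielak-Orlicz embedding of Cianchi and Diening, which is extended to all elliptic canceling operators and to traces, the $L^1$ Sobolev and Sobolev-Lorentz inequalities of Van Schaftingen and Stolyarov, and two-weight inequalities for all $1\le p<q<\infty$.
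\end{abstract}
\maketitle

\section{Introduction}

Musielak-Orlicz spaces are defined through energies of the form $\int\phi(x,|f(x)|)\,dx$, where $\phi(x,\cdot)$ is a Young function for each $x$. Weighted Lebesgue spaces, Orlicz spaces, variable exponent spaces and double-phase spaces are all of this kind. We refer to \cite{HH19} for their theory.

The sharp first-order Sobolev embedding in these spaces is due to Cianchi and Diening \cite{CD}. It holds under the standard conditions (A0), (A1), (A2) on the dependence of $\phi$ on $x$, and its target is obtained by computing the Orlicz-Sobolev conjugate of \cite{C96,C97} at each point. The proof has two steps. A weak-type inequality for the Riesz potential is established first, and the conditions on $\phi$ enter there. Maz'ya's truncation method \cite{Ma} then converts weak type into strong type. The second step needs no hypothesis on $\phi$, but it is tied to the first-order gradient: the energies of the truncations of $u$ add up to the energy of $u$. Nothing similar is true for $\nabla^2u$, or for the symmetric gradient, which is the operator appearing in models of plasticity and of electrorheological fluids. Korn's inequality is of help only if singular integrals are bounded on the space at hand, and it fails in $L^1$ \cite{Or}.

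In $L^1$, a separate theory has grown out of the work of Bourgain and Brezis \cite{BB}. Van Schaftingen \cite{VS} proved that an elliptic operator supports the $L^1$ Sobolev inequality if and only if it is canceling. The refinement with the optimal Lorentz target was obtained by Hernandez and Spector \cite{HS} for divergence-free fields and by Stolyarov \cite{St1} in general; see also \cite{St2}, and \cite{GRV} for traces. Breit, Cianchi and Spector \cite{BCS1,BCS2} extended these results to all rearrangement-invariant spaces. Their interpolation technique is not available for energies depending on $x$. For such energies, inequalities are known in weighted $L^1$ spaces, with power weights \cite{DP} or under testing conditions of Stein-Weiss type \cite{BCP}.

Our aim is to show that the conclusion of the truncation method holds for all elliptic canceling operators, still with no hypothesis on $\phi$. Let $\psi$ be a target function, $\mu$ a Borel measure, and $\theta>0$. Suppose that the Riesz potential $I_\alpha$ satisfies
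\begin{equation}\label{i1}
\int_{\{I_\alpha g>t\}}\psi\Big(x,\frac{t}{cE^\theta}\Big)\,d\mu\le E\qquad\text{if } \int_{\Rn}\phi(x,g)\,dx\le E .
\end{equation}
We prove that every elliptic canceling operator $\A(D)$ of order $m\ge\alpha$ then satisfies
\begin{equation}\label{i2}
\int_{\Rn}\psi\Big(x,\frac{|\nabla^{m-\alpha}u|}{c'E^\theta}\Big)\,d\mu\le E\qquad\text{if } \int_{\Rn}\phi(x,|\A(D)u|)\,dx\le E,
\end{equation}
with $c'/c$ independent of $\phi$, $\psi$ and $\mu$. In fact we obtain a stronger estimate, summed over the level sets, which corresponds to a Lorentz target. The factor $E^\theta$ appears, with $\theta=1/n$, in the integral form of Cianchi's inequality. For $\phi=w(x)t^p$ and $\psi=t^q$ one has $\theta=1/p-1/q$, so that $\theta>0$ means $p<q$.

We also show that \eqref{i1} is equivalent to a condition on balls. If $\phi$ satisfies Jensen's inequality on balls, as Muckenhoupt weights and the normalized functions of \cite{CD} do, this condition is necessary for \eqref{i2} as well. The validity of \eqref{i2} is then independent of the operator.

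The Sobolev conjugate of \cite{CD} fulfills the condition on balls. The embedding of that paper therefore holds for all elliptic canceling operators, and it has a trace version. For variable exponents, which may attain the value $1$, the target improves to a variable Lorentz space. In weighted Lebesgue spaces we find that the weak-type condition of Gabidzashvili and Kokilashvili \cite{GK} alone yields an embedding into $L^{q,p}(\mu)$. For the gradient this follows by truncation; see \cite{BMOPR} for a recent account. For general canceling operators it appears to be new even when $p>1$.

The proof has three ingredients. First, the local averages of a constrained field are decomposed into pieces whose concentration decays geometrically from scale to scale. This step rests on an idea of Ayoush, Stolyarov and Wojciechowski \cite{ASW}, carried over to $\Rn$ in \cite{St1}: where averaging loses mass the losses telescope, and elsewhere the constraint forbids concentration. Related atomic decompositions appear in \cite{HS,SS}. We implement the idea through a positive transfer operator, which makes the argument short and local. Second, the function $\phi$ is taken into account through medians of $\phi(x,|f|)/|f|$ with respect to the measure $|f|\,dx$. This is why no regularity of $\phi$ is needed. Third, truncation is performed on a discrete majorant of the potential instead of on $u$. None of the $L^1$ inequalities quoted above is used in the proof.

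\section{Generalized Young functions and canceling operators}

Throughout, $n\ge2$ and $0<\alpha<n$. Balls are open, and
$$I_\alpha g(x)=\int_{\Rn}\frac{g(y)}{|x-y|^{n-\alpha}}\,dy .$$

A Young function is a convex, left-continuous function from $[0,\infty)$ into $[0,\infty]$ which vanishes at $0$ and is not constant in $(0,\infty)$. A \emph{generalized Young function} is a Borel function $\phi:\Rn\times[0,\infty)\to[0,\infty]$ such that each $\phi(x,\cdot)$ is a Young function. The Luxemburg norm is
$$\|f\|_{L^{\phi(\cdot)}}=\inf\Big\{\lambda>0:\int_{\Rn}\phi(x,|f|/\lambda)\,dx\le1\Big\}.$$
Inverses are taken in the second variable and are left-continuous: $\phi^{-1}(x,t)=\inf\{\tau:\phi(x,\tau)\ge t\}$. Thus $\phi(x,\phi^{-1}(x,t))\le t$.

A \emph{target function} is a Borel function $\psi:\Rn\times[0,\infty)\to[0,\infty]$ such that each $\psi(x,\cdot)$ is non-decreasing and left-continuous, vanishes at $0$, and tends to $\infty$ at infinity. We set $\psi(x,\infty)=\infty$. Every generalized Young function is a target function.

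For a ball $B=B(z,r)$ and $E>0$, define $k_B(y)=(r+|y-z|)^{\alpha-n}$ and
\begin{equation}\label{Lam}
\Lambda(B,E)=\sup\Big\{\int_{\Rn}g\,k_B\,dy:\ g\ge0,\ \int_{\Rn}\phi(y,g)\,dy\le E\Big\}.
\end{equation}
In particular, $\Lambda(B,1)$ is the norm of $k_B$ in the associate space of $L^{\phi(\cdot)}$. The supremum may be restricted to bounded functions with bounded support. By convexity,
\begin{equation}\label{conc}
\Lambda(B,E)\le\Lambda(B,ME)\le M\Lambda(B,E)\qquad\text{for }M\ge1 .
\end{equation}

Given a target function $\psi$, a Borel measure $\mu$ and $\theta>0$, we set
\begin{equation}\label{Cdef}
\Cc(G,t)=\inf\Big\{E>0:\int_G\psi\Big(x,\frac t{E^\theta}\Big)\,d\mu\le E\Big\}
\end{equation}
for Borel sets $G$ and $t>0$. The integral in \eqref{Cdef} is non-increasing and right-continuous in $E$. Hence, for $0<E<\infty$,
\begin{equation}\label{Cprop}
\Cc(G,t)\le E\quad\Longrightarrow\quad\int_G\psi\Big(x,\frac t{E^\theta}\Big)\,d\mu\le\Cc(G,t).
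\end{equation}
By monotone convergence, $\Cc(G_i,t)\uparrow\Cc(G,t)$ if $G_i\uparrow G$.

The next notions are needed only for the applications. Consider the condition that, for some $\beta\in(0,1]$,
\begin{equation}\label{N}
\beta\phi^{-1}(y,t)\le\phi^{-1}(x,t)\quad\text{for every ball $B$, a.e. $x,y\in B$, and $0<t\le1/|B|$.}
\end{equation}
If $\phi$ satisfies (A0), (A1), (A2), then its normalization $\overline\phi$ satisfies \eqref{N}, and $L^{\overline\phi(\cdot)}=L^{\phi(\cdot)}$ with equivalent norms; see \cite[Proposition 4.2]{HH17} and \cite[Section 2]{CD}. Nothing else about these three conditions will be used. If the function
\begin{equation}\label{H}
H(x,t)=\bigg(\int_0^t\Big(\frac{\tau}{\phi(x,\tau)}\Big)^{\frac\alpha{n-\alpha}}d\tau\bigg)^{\frac{n-\alpha}n}
\end{equation}
is finite-valued, we define the target function
$$\phi_{n/\alpha}(x,t)=\phi\big(x,H^{-1}(x,t)\big).$$
The Sobolev conjugate of order $\alpha$ of \cite{CD} is $\overline\phi_{n/\alpha}$.

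Let $\A(D)=\sum_{|\gamma|=m}A_\gamma\partial^\gamma$, where the $A_\gamma$ are real matrices, and let $\A(\xi)=\sum A_\gamma\xi^\gamma$. Following \cite{VS}, the operator is called \emph{elliptic} if $\A(\xi)$ is injective for every $\xi\in\Rn\setminus\{0\}$, and \emph{canceling} if $\bigcap_{\xi\ne0}\operatorname{ran}\A(\xi)=\{0\}$. The operators $\nabla^m$ and the symmetric gradient have both properties, and so has the trace-free symmetric gradient if $n\ge3$. An operator $L(D)=\sum_{|\gamma|=\ell}L_\gamma\partial^\gamma$ is called \emph{cocanceling} if $\bigcap_{\xi\ne0}\ker L(\xi)=\{0\}$. The divergence and the curl are examples.

\section{Main results}

\subsection{Inequalities for arbitrary generalized Young functions}

In this subsection $\phi$ is any generalized Young function, $\psi$ is any target function, $\mu$ is any nonzero Borel measure on $\Rn$, and $\theta>0$. The energy $E$ ranges in an interval $\I$, which is either $(0,1]$ or $(0,\infty)$. Our condition on balls requires that, for some $c_0>0$,
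\begin{equation}\label{B}\tag{B}
\int_B\psi\Big(x,\frac{\Lambda(B,E)}{c_0E^\theta}\Big)\,d\mu\le E\qquad\text{for every ball $B$ and every $E\in\I$.}
\end{equation}

\begin{theorem}[\textbf{Weak-type inequality for Riesz potentials}]\label{weak}
Condition \eqref{B} holds for some $c_0$ if and only if there exists $c>0$ such that
\begin{equation}\label{W}
\Cc\big(\{I_\alpha g>ct\},t\big)\le E
\end{equation}
for every $t>0$, every $E\in\I$ and every $g\ge0$ with $\int_{\Rn}\phi(x,g)\,dx\le E$.
\end{theorem}

Inequality \eqref{W} is a rewriting of \eqref{i1}. Letting $t\to\infty$ in it shows that $I_\alpha g<\infty$ $\mu$-a.e. Since $\mu\ne0$, it follows that
\begin{equation}\label{tail}
\int_{\Rn}g(y)(1+|y|)^{\alpha-n}\,dy<\infty .
\end{equation}

Our principal result asserts that, under a cocanceling constraint, the bound \eqref{W} for a single level holds for the sum over all dyadic levels.

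\begin{theorem}[\textbf{Weak type implies strong type}]\label{strong}
Assume \eqref{B}, and let $L(D)$ be cocanceling. Let $K\in C^1(\Rn\setminus\{0\})$ be a matrix-valued kernel such that $|K(x)|+|x||\nabla K(x)|\le|x|^{\alpha-n}$. There exists $c=c(n,\alpha,\theta,L)$ such that
\begin{equation}\label{S1}
\sum_{k\in\Z}\Cc\big(\{|K*f|>c\,c_02^k\},2^k\big)\le E
\end{equation}
and
\begin{equation}\label{S2}
\int_{\Rn}\psi\Big(x,\frac{|K*f|}{2c\,c_0E^\theta}\Big)\,d\mu\le E
\end{equation}
for every $E\in\I$ and every locally integrable field $f$ such that $L(D)f=0$ and $\int_{\Rn}\phi(x,|f|)\,dx\le E$.
\end{theorem}

Now let $\A(D)$ have order $m$, and let $\alpha$ be an integer with $1\le\alpha\le\min\{m,n-1\}$. We call $u$ \emph{admissible} if $u\in W^{m-\alpha,1}_{\rm loc}(\Rn)$, $\A(D)u\in L^1_{\rm loc}(\Rn)$, and
$$\liminf_{R\to\infty}\fint_{B(0,R)}|\nabla^{m-\alpha}u|\,dx=0 .$$
The value $\nabla^{m-\alpha}u(x)$ is understood as the limit of the averages over $B(x,r)$ as $r\to0$. The existence of this limit $\mu$-a.e. is part of the next statement.

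\begin{theorem}[\textbf{Sobolev inequality for canceling operators}]\label{sob}
Assume \eqref{B}, and let $\A(D)$ be elliptic and canceling. There exists $c=c(n,\alpha,\theta,\A)$ such that
\begin{equation}\label{A1}
\sum_{k\in\Z}\Cc\big(\{|\nabla^{m-\alpha}u|>c\,c_02^k\},2^k\big)\le E
\end{equation}
and
\begin{equation}\label{A2}
\int_{\Rn}\psi\Big(x,\frac{|\nabla^{m-\alpha}u|}{2c\,c_0E^\theta}\Big)\,d\mu\le E
\end{equation}
for every $E\in\I$ and every admissible $u$ with $\int_{\Rn}\phi(x,|\A(D)u|)\,dx\le E$.
\end{theorem}

If $\psi$ is a generalized Young function, the choice $E=1$ yields
$$\|\nabla^{m-\alpha}u\|_{L^{\psi(\cdot)}(\mu)}\le2c\,c_0\|\A(D)u\|_{L^{\phi(\cdot)}} .$$

A converse holds if $\phi$ satisfies a Jensen-type inequality, namely if there exists $\beta>0$ such that
\begin{equation}\label{J}\tag{J}
\int_B\phi\Big(x,\beta\fint_Bg\,dy\Big)\,dx\le\int_B\phi(x,g)\,dx
\end{equation}
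for every ball $B$ and every bounded $g\ge0$ for which the right-hand side belongs to $\I\cup\{0\}$. For $\phi=w(x)t^p$ this is Muckenhoupt's condition $A_p$. For $\I=(0,1]$ it follows from \eqref{N}; see \eqref{key} below.

\begin{theorem}[\textbf{Characterization of Sobolev inequalities}]\label{equiv}
Assume \eqref{J}, and let $\alpha\in\{1,\dots,n-1\}$. The following facts are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{B} holds.
\item[(ii)] The weak-type inequality \eqref{W} holds.
\item[(iii)] Inequalities \eqref{A1} and \eqref{A2} hold, with suitable constants, for every elliptic canceling operator of order $m\ge\alpha$.
\item[(iv)] Inequality \eqref{A2} holds for $u\in C_c^\infty$, with a suitable constant, for some homogeneous operator of order $m\ge\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\phi(x,t)/t^p$ is non-increasing and $\psi(x,t)/t^q$ is non-decreasing in $t$, for some $p<q$. Then $\Lambda(B,E)\le E^{1/p}\Lambda(B,1)$ for $E\le1$. Hence the case $E=1$ of \eqref{B} implies \eqref{B} on $(0,1]$, with $\theta=1/p-1/q$. The theorems above require no such separation of growths, and it is absent in general in Theorem \ref{conj} below.
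\end{remark}

\begin{remark}
Cancellation cannot be dispensed with in Theorem \ref{sob}. By \cite{VS}, it is necessary for an elliptic operator already when $\phi=t$, $\psi=t^{n/(n-\alpha)}$ and $\mu$ is the Lebesgue measure.

Theorem \ref{strong} fails for $\theta=0$. Let $n=3$, $\alpha=1$, $\phi=\psi=t$, and let $\mu$ be the area measure on a plane. Then $\Lambda(B(z,r),E)=Er^{-2}$, so \eqref{B} holds with $\theta=0$. Let $f_\varepsilon$ be the mollifications of the unit tangent current on a circle in this plane. They are divergence-free and bounded in $L^1$. Off the circle, $|I_1f_\varepsilon|$ converges to a function which, near the circle, is comparable to the reciprocal of the distance from it. By Fatou's lemma, $\int|I_1f_\varepsilon|\,d\mu\to\infty$.

Finally, some assumption on $\phi$ is needed in Theorem \ref{equiv}. If $\phi=|x|^at$ with $a>0$, then $\Lambda=\infty$, although the Caffarelli-Kohn-Nirenberg inequalities hold.
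\end{remark}

\subsection{Sobolev conjugates and examples}

\begin{theorem}[\textbf{Embeddings and traces with the Sobolev conjugate}]\label{conj}
Assume that $\phi$ satisfies \eqref{N} and that the function $H$ in \eqref{H} is finite-valued. Let $n-\alpha<s\le n$, and let $\mu(B)\le|B|^{s/n}$ for every ball $B$. If $\mu$ is not absolutely continuous, assume that \eqref{N} holds for all $x,y\in B$. Then \eqref{B} holds with
$$\psi=(\phi_{n/\alpha})^{s/n},\qquad\theta=\frac{s-n+\alpha}{s},\qquad\I=(0,1],\qquad c_0=c_0(n,\alpha,\beta).$$
In particular, let $\phi$ satisfy {\rm(A0), (A1), (A2)}, and let the function \eqref{H} built on $\overline\phi$ be finite-valued. Then
\begin{equation}\label{CDA}
\|\nabla^{m-\alpha}u\|_{L^{\overline\phi_{n/\alpha}(\cdot)}}\le c\,\|\A(D)u\|_{L^{\phi(\cdot)}}
\end{equation}
for every elliptic canceling operator $\A(D)$ and every admissible $u$, with $c$ independent of $u$.
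\end{theorem}

For $\A(D)=\nabla$, inequality \eqref{CDA} is \cite[Theorem 3.1]{CD}. The functions considered there are admissible, by \eqref{tail} and the representation formula of \cite[Lemma 5.1]{CD}. The conjugates of variable exponent and double-phase functions are computed for $\alpha=1$ in \cite[Section 3]{CD}, including the critical and supercritical ranges.

\begin{example}[\textbf{Two weights}]
Let $1\le p<q<\infty$, $0<w<\infty$, $\phi=w(x)t^p$, $\psi=t^q$, $\theta=1/p-1/q$ and $\I=(0,\infty)$. Then
$$\Lambda(B,E)=E^{1/p}\|k_Bw^{-1/p}\|_{L^{p'}}\quad\text{and}\quad\Cc(G,t)=t^p\mu(G)^{p/q}.$$
Thus \eqref{A1} reads
\begin{equation}\label{2w}
\|\nabla^{m-\alpha}u\|_{L^{q,p}(\mu)}\le c\,\Big(\sup_B\mu(B)^{1/q}\|k_Bw^{-1/p}\|_{L^{p'}}\Big)\|\A(D)u\|_{L^p(w)},
\end{equation}
with $c$ independent of $w$ and $\mu$. The finiteness of the supremum is the condition of \cite{GK}. For $p>1$, the strong-type inequality for $I_\alpha$ requires a second, dual condition \cite{SW}, which \eqref{2w} does not need.

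For $p=1$ the supremum is at most $1$ if $w(y)=\sup_{r>0}r^{\alpha-n}\mu(B(y,r))^{1/q}$, because $B(z,r)\subset B(y,r+|y-z|)$. If this weight is finite a.e., Theorem \ref{strong} yields
\begin{equation}\label{FS}
\|I_\alpha f\|_{L^{q,1}(\mu)}\le c\int_{\Rn}|f(y)|\,\sup_{r>0}\frac{\mu(B(y,r))^{1/q}}{r^{n-\alpha}}\,dy\qquad\text{if }L(D)f=0 .
\end{equation}
Inequalities of this kind for gradient fields are studied in \cite{BMOPR,HYY}. For the Lebesgue measure and $q=n/(n-\alpha)$, inequality \eqref{FS} is the Lorentz estimate of \cite{St1} for differential constraints.
\end{example}

\begin{example}[\textbf{Variable Lorentz targets}]
Let $1\le p(x)\le p_+<n/\alpha$, let $|p(x)-p(y)|\le c/\log(e+1/|x-y|)$, and set $q=np/(n-\alpha p)$. The Lorentz quasi-norm $\|v\|_{L^{q(\cdot),p(\cdot)}}$ of Kempka and Vyb\'iral \cite{KV} is the infimum of those $\lambda>0$ for which $\sum_k\varepsilon_k(\lambda)\le1$, where
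$$\varepsilon_k(\lambda)=\inf\Big\{E>0:\int_{\{|v|>\lambda2^k\}}\big(2^kE^{-1/p(x)}\big)^{q(x)}dx\le1\Big\}.$$
If $\A(D)$ is elliptic and canceling, then every admissible $u$ supported in a fixed ball $B_0$ satisfies
\begin{equation}\label{VL}
\|\nabla^{m-\alpha}u\|_{L^{q(\cdot),p(\cdot)}}\le c\,\|\A(D)u\|_{L^{p(\cdot)}} .
\end{equation}
Indeed, $\phi=\max\{t,t^{p(x)}\}$ satisfies \eqref{N}, and $H(x,t)\le Ct^{p(x)/q(x)}$ for $t\ge1$. Hence $\psi(x,t)=t^{q(x)}\chi_{(1,\infty)}(t)$ is bounded by $\phi_{n/\alpha}(x,2Ct)$. It therefore satisfies \eqref{B} for the Lebesgue measure, with $\theta=\alpha/n$. Let $v=\nabla^{m-\alpha}u$ and $\|\A(D)u\|_{L^{p(\cdot)}}\le(1+|B_0|)^{-1}$, so that \eqref{A1} applies with $E=1$. Since $q/p=1+q\alpha/n$, the terms with $k\ge1$ in \eqref{A1} equal $\varepsilon_k(c\,c_0)$. For $k\le0$ one has $\varepsilon_k(\lambda)\le2^k(1+|B_0|)^{p_+}$ directly. Thus $\sum_k\varepsilon_k(c\,c_0)$ is bounded by a constant. As $\varepsilon_k(2\lambda)\le\frac12\varepsilon_{k+1}(\lambda)$, inequality \eqref{VL} follows.
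\end{example}

\section{Weak-type estimates and the condition on balls}

Condition \eqref{B} will be used only through the following lemma.

\begin{lemma}\label{use}
Assume \eqref{B}. Let $t,E>0$ and $d\mu'=\psi(x,t/E^\theta)\,d\mu$. If $\tau\in\I$ and $B$ is a ball with $\mu'(B)>\tau$, then
$$\Lambda(B,M\tau)\le Mc_0\,t\,(\tau/E)^\theta\qquad\text{for }M\ge1 .$$
\end{lemma}

\begin{proof}
By \eqref{conc} we may take $M=1$. If the inequality failed, then $t/E^\theta<\Lambda(B,\tau)/(c_0\tau^\theta)$, and \eqref{B} would give $\mu'(B)\le\tau$.
\end{proof}

Fix, once and for all, a positive function $\varpi$ on $\Rn$ with integral $1$. The next proof adapts the halving argument used for weighted Lebesgue spaces in \cite{GK,SW}.

\begin{proof}[Proof of Theorem \ref{weak}]
Assume \eqref{W}. One has $I_\alpha g\ge\int gk_B\,dy$ on $B$. Hence $\Cc(B,t)\le E$ whenever $ct<\Lambda(B,E)$. Condition \eqref{B}, with $c_0=c$, follows from \eqref{Cprop} and monotone convergence.

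Conversely, assume \eqref{B}, and fix $g$, $t$ and $E$. Let $\mu'$ be as in Lemma \ref{use}, and let $d\lambda=(\phi(y,g)+E\varpi)\,dy$. Its total mass satisfies $\|\lambda\|\le2E$. Let $b=b(n)\geq 1$ be the overlap constant in Besicovitch's covering theorem, and set
$$Z=\{x:\lambda(B(x,r))>2b\,\mu'(B(x,r))\text{ for some }r>0\}.$$
By that theorem, the points of $Z\cap B(0,R)$ for which one can take $r<R$ lie in an open set of $\mu'$-measure at most $\|\lambda\|/2\le E$. Let $R\to\infty$. By Fatou's lemma, $Z$ lies in a Borel set of $\mu'$-measure at most $E$. It thus suffices to prove that $I_\alpha g(x)\le ct$ for $x\notin Z$.

Set $B_0=\Rn$. For $i\ge1$, let $B_i$ be the ball centered at $x$ with $\lambda(B_i)=2^{-i}\|\lambda\|$. The radii tend to $0$, because $\varpi>0$. The number $\tau_i=2^{-i}\|\lambda\|/(4b)$ satisfies $\tau_i<\mu'(B_i)$ and $\tau_i\le2^{-i}E$. Outside $B_i$ one has $|x-y|^{\alpha-n}\le2^nk_{B_i}(y)$. Moreover, $\lambda(B_{i-1})=8b\tau_i$. By Lemma \ref{use},
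$$\int_{B_{i-1}\setminus B_i}\frac{g(y)}{|x-y|^{n-\alpha}}\,dy\le2^n\Lambda(B_i,8b\tau_i)\le2^{n+3}b\,c_0\,t\,2^{-i\theta}.$$
Summing over $i$ completes the proof.
\end{proof}

The following notation serves both here and in Section \ref{last}. Given a ball $B$ and a bounded function $g\ge0$ with bounded support, let $B^i$ be the concentric dilate of $B$ by the factor $2^i$. Set
$$g_0=g\chi_{B^1},\qquad g_i=g\chi_{B^{i+1}\setminus B^i}\quad(i\ge1),\qquad t_i=\fint_{B^{i+1}}g_i\,dy .$$
Only finitely many $t_i$ are nonzero, and
\begin{equation}\label{ann}
\int_{\Rn}g\,k_B\,dy\le C(n,\alpha)\sum_{i\ge0}|B^{i+1}|^{\alpha/n}\,t_i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{conj}]
We first recall the standard consequence of \eqref{N}:
\begin{equation}\label{key}
\phi\Big(x,\frac\beta2\fint_Bg\,dy\Big)\le\fint_B\phi(y,g)\,dy\qquad\text{if }\int_B\phi(y,g)\,dy\le1 .
\end{equation}
It holds for $x\in B$ outside a null set independent of $g$, and for all $x\in B$ if \eqref{N} does. Indeed, let $0<\lambda\le1/|B|$ be an upper bound for the right-hand side. By convexity, $g(y)\le\phi^{-1}(y,\lambda)(1+\phi(y,g(y))/\lambda)$. Averaging and using \eqref{N} gives $\fint_Bg\,dy\le\frac2\beta\phi^{-1}(x,\lambda)$, whence \eqref{key}.

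Let $E\le1$, and let $g$ be as in \eqref{ann}, with $\int\phi(y,g)\,dy\le E$. Set $s_i=\beta t_i/2$. Apply \eqref{key} to $g_i$ on $B^{i+1}$. For $x\in B$ outside a $\mu$-null set independent of $g$, we obtain
$$\sum_i|B^{i+1}|\,\phi(x,s_i)\le E .$$
In particular $s_i\le t_*$, where $t_*=\phi^{-1}(x,E/|B|)$. Define $V(\tau)=\sum_{s_i>\tau}|B^{i+1}|$. Since $\phi(x,\tau)/\tau$ is non-decreasing, $\int_0^{t_*}V(\tau)\phi(x,\tau)\,d\tau/\tau\le E$. Summing a geometric progression and applying H\"older's inequality, we find
$$\sum_i|B^{i+1}|^{\alpha/n}s_i=\int_0^{t_*}\sum_{s_i>\tau}|B^{i+1}|^{\alpha/n}\,d\tau\le C\int_0^{t_*}V(\tau)^{\alpha/n}d\tau\le CE^{\alpha/n}H(x,t_*).$$
By \eqref{ann}, $\Lambda(B,E)\le c_0E^{\alpha/n}H(x,t_*)$ with $c_0=c_0(n,\alpha,\beta)$.

Let $\delta=E^{(n-s)/s}\le1$, so that $E^{\alpha/n}=E^\theta\delta^{(n-\alpha)/n}$. The function $H(x,\cdot)^{n/(n-\alpha)}$ is concave, and therefore $\Lambda(B,E)\le c_0E^\theta H(x,\delta t_*)$. Consequently,
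$$\phi_{n/\alpha}\Big(x,\frac{\Lambda(B,E)}{c_0E^\theta}\Big)\le\phi(x,\delta t_*)\le\frac{\delta E}{|B|}=\frac{E^{n/s}}{|B|}.$$
Raising this to the power $s/n$ and integrating over $B$ gives \eqref{B}. Inequality \eqref{CDA} is the case $s=n$, $E=1$ of Theorem \ref{sob}, applied to $\overline\phi$.
\end{proof}

\section{Strong-type estimates under a cocanceling constraint}

In this section $L(D)$ is a fixed cocanceling operator. We write $W(z,r)=z+(-r,r)^n$, and Lipschitz constants refer to the maximum norm of $\Rn$.

\subsection{A decomposition of local averages}

The constraint enters through the next lemma alone. Its proof is the test function argument of \cite{VS,BVS}.

\begin{lemma}\label{nonc}
There exists $\kappa=\kappa(L)\in(0,1)$ with the following property. Let $F\in L^1_{\rm loc}(\Rn)$ satisfy $L(D)F=0$, and let $W$ be a cube such that $|\int_WF\,dy|\ge\frac12\int_W|F|\,dy$. Then
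$$\int_{W(z,\delta)}|F|\,dy\le\kappa\int_W|F|\,dy\qquad\text{whenever }W(z,2\delta)\subset W .$$
\end{lemma}

\begin{proof}
By translation and scaling, let $z=0$ and $\delta=1$. Choose $\vartheta\in C_c^\infty(W(0,2))$ equal to $1$ on $W(0,1)$. For $|\gamma|=\ell$, test the equation with $\vartheta(y)y^\gamma/\gamma!$. On $W(0,1)$, the derivative $\partial^\gamma$ of this function is $1$, and its other derivatives of order $\ell$ vanish. Hence
$$\Big|L_\gamma\int_{W(0,1)}F\,dy\Big|\le C\int_{W(0,2)\setminus W(0,1)}|F|\,dy .$$
A vector annihilated by all $L_\gamma$ is annihilated by all $L(\xi)$, and so is zero. Thus $v\mapsto\sum_\gamma|L_\gamma v|$ is a norm. It follows that $|\int_WF\,dy|\le c_L\int_{W\setminus W(0,1)}|F|\,dy$ for some $c_L\ge1$. Take $\kappa=1-1/(2c_L)$.
\end{proof}

Fix an integer $N\ge100$, with $N\equiv1\pmod{11}$, so large that $\Gamma=(1-18/N)^{-n}$ satisfies
\begin{equation}\label{Gam}
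\Gamma\le\tfrac32\qquad\text{and}\qquad\Gamma\kappa^\theta<1 .
\end{equation}
In the rest of this section, constants $C,C_1,C_2,\dots$ depend only on $n,\alpha,\theta,L$.

Set $r_j=N^{-j}$. The cubes of generation $j\in\Z$ are the sets $Q=r_j(z+[0,1)^n)$ with $z\in\Z^n$, and the letters $Q,R$ are reserved for them. We write $r_Q$ for the side of $Q$, and $Q^*$ for its concentric dilate by the factor $11$. The family of subcubes of $R$ which lie $d$ generations below $R$ is denoted by $\ch_d(R)$.

Let $f\in L^1_{\rm loc}(\Rn)$ satisfy $L(D)f=0$. If $Q$ has center $z$, define
$$a_Q=\sup\Big|\int_{\Rn}\zeta f\,dy\Big|,$$
where $\zeta$ ranges over the scalar functions which vanish outside $W(z,\frac32r_Q)$ and satisfy $|\zeta|\le1$ and $\operatorname{Lip}\zeta\le1/r_Q$. Clearly $a_Q\le\int_{Q^*}|f|\,dy$.

\begin{proposition}\label{dec}
Let $j_0\in\Z$, and let $\Omega$ be a Borel set with $\int_\Omega|f|\,dy<\infty$. There exist numbers $b^d_Q\ge0$, indexed by cubes $Q$ and integers $d\ge0$, such that
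\begin{equation}\label{d1}
a_Q\le\sum_{d\ge0}b_Q^d\qquad\text{if $Q$ has generation at least $j_0$ and $Q^*\subset\Omega$,}
\end{equation}
and, for every $d$,
\begin{equation}\label{d2}
\sum_Qb_Q^d\le C\,\Gamma^d\int_\Omega|f|\,dy,\qquad
\sum_R\max_{Q\in\ch_d(R)}b_Q^d\le C(\Gamma\kappa)^d\int_\Omega|f|\,dy .
\end{equation}
The sums in \eqref{d2} extend over the cubes of all generations.
\end{proposition}

\begin{proof}
\emph{Step 1. Averages.} Let $\eta_j$ and $\eta_j'$ be the uniform probability densities on $W(0,r_j)$ and on $W(0,r_j-18r_{j+1})$, respectively. Then $\eta_j'\le\Gamma\eta_j$. Let $\Phi_j$ be the density of $\sum_{i\ge j}r_iX_i$, where the $X_i$ are independent and uniformly distributed on $W(0,1)$. It is bounded and even, it is supported in the closure of $W(0,\frac N{N-1}r_j)$, and $\Phi_j=\eta_j*\Phi_{j+1}$. The continuous fields $F_j=\Phi_j*f$ satisfy $L(D)F_j=0$ and $F_j=\eta_j*F_{j+1}$. Define
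$$U_j=\{x:W(x,2r_j)\subset\Omega\},\qquad\sigma_j=|F_j|\chi_{U_j},\qquad M_j=\eta_j*\sigma_{j+1}.$$
The sets $U_j$ are closed, and $W(x,r_j)\subset U_{j+1}$ if $x\in U_j$. Therefore
\begin{equation}\label{mono}
\sigma_j\le M_j,\qquad\|M_j\|_{L^1}=\|\sigma_{j+1}\|_{L^1}\le\int_\Omega|f|\,dy .
\end{equation}

\emph{Step 2. A transfer operator.} Let $G_j=\{2\sigma_j>M_j\}$. On this set $M_j\ge\sigma_j>0$, so that $G_j\subset U_j$. Define
$$p_j(x,y)=\chi_{G_j}(x)\,\frac{\eta_j'(x-y)\,\sigma_{j+1}(y)}{M_j(x)},\qquad T_jh(y)=\int_{\Rn}h(x)\,p_j(x,y)\,dx .$$
Then $\int p_j(x,y)\,dy\le\Gamma$, and $p_j(x,y)=0$ unless $y\in W(x,r_j)$. Hence, for $h\ge0$,
\begin{equation}\label{T1}
\int_{W(z,\delta)}T_jh\,dy\le\Gamma\int_{W(z,\delta+r_j)}h\,dx\qquad\text{for }0<\delta\le\infty .
\end{equation}
We claim that, in addition,
\begin{equation}\label{T2}
\int_{W(z,6r_{j+1})}T_jh\,dy\le\Gamma\kappa\int_{W(z,6r_j)}h\,dx .
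\end{equation}
Suppose that $p_j(x,\cdot)$ does not vanish identically on $W(z,6r_{j+1})$. Then $x\in G_j$ and $z\in W(x,r_j-12r_{j+1})$. In particular, $x\in W(z,6r_j)$ and $W(z,12r_{j+1})\subset W(x,r_j)$. On $W(x,r_j)$ one has $\sigma_{j+1}=|F_{j+1}|$. The condition $x\in G_j$ thus ensures that Lemma \ref{nonc} applies to $F_{j+1}$ on this cube. It gives $\int_{W(z,6r_{j+1})}p_j(x,y)\,dy\le\Gamma\kappa$, and \eqref{T2} follows.

\emph{Step 3. Telescoping.} Set $h_{j_0}=\sigma_{j_0}$ and $h_{j+1}=\sigma_{j+1}-T_j\sigma_j$ for $j\ge j_0$. Then
$$h_{j+1}(y)=\sigma_{j+1}(y)\int_{\Rn}\eta_j'(x-y)\Big(1-\chi_{G_j}(x)\frac{\sigma_j(x)}{M_j(x)}\Big)dx\ge0 .$$
Outside $G_j$ one has $M_j\le2(M_j-\sigma_j)$. Therefore
$$\|h_{j+1}\|_{L^1}\le\Gamma\int_{\Rn}(M_j-\chi_{G_j}\sigma_j)\,dx\le2\Gamma\big(\|\sigma_{j+1}\|_{L^1}-\|\sigma_j\|_{L^1}\big).$$
By \eqref{mono} and \eqref{Gam},
\begin{equation}\label{tel}
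\sum_{j\ge j_0}\|h_j\|_{L^1}\le3\int_\Omega|f|\,dy .
\end{equation}
Iterating the identity $\sigma_{j+1}=T_j\sigma_j+h_{j+1}$ gives
\begin{equation}\label{duh}
\sigma_j=h_j+\sum_{d=1}^{j-j_0}T_{j-1}\cdots T_{j-d}\,h_{j-d}.
\end{equation}

\emph{Step 4. The coefficients.} For $Q$ of generation $j\ge j_0$, define
$$b_Q^0=16\sum_{i\ge0}\big(\tfrac34\big)^i\int_{Q^*}h_{j+i}\,dy,\qquad
b_Q^d=16\int_{Q^*}T_{j-1}\cdots T_{j-d}\,h_{j-d}\,dy$$
for $1\le d\le j-j_0$. All other $b_Q^d$ are set equal to $0$. The cubes $Q^*$ of one generation have overlap $11^n$. The first estimate in \eqref{d2} thus follows from \eqref{T1}, with $\delta=\infty$, and \eqref{tel}. For $d=0$ the two estimates coincide. Let $d\ge1$, and let $Q\in\ch_d(R)$ have center $z$. Then $Q^*\subset W(z,6r_j)$, and $W(z,6r_{j-d})$ lies in the concentric dilate $13R$. Applying \eqref{T2} $d$ times yields
$$b_Q^d\le16(\Gamma\kappa)^d\int_{13R}h_{j-d}\,dy .$$
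The second estimate in \eqref{d2} now follows from \eqref{tel}.

It remains to prove \eqref{d1}. Let $Q$ have generation $j\ge j_0$ and center $z$, let $Q^*\subset\Omega$, and let $\zeta$ be as in the definition of $a_Q$. Set $\zeta_0=\zeta$ and $\zeta_{i+1}=\zeta_i-\Phi_{j+i}*\zeta_i$. All these functions vanish outside $W'=W(z,\frac72r_j)$. By induction, $\operatorname{Lip}\zeta_i\le2^i/r_j$. Hence $|\zeta_{i+1}|\le2r_{j+i}\operatorname{Lip}\zeta_i\le2(2/N)^i$, and so $|\zeta_i|\le4\cdot2^{-i}$ for every $i$. Since $\Phi_{j+i}$ is even,
$$\int\zeta_if\,dy=\int\zeta_iF_{j+i}\,dy+\int\zeta_{i+1}f\,dy .$$
Moreover, $W'\subset U_{j+i}$ for every $i\ge0$. Therefore
$$a_Q\le4\sum_{i\ge0}2^{-i}\int_{W'}\sigma_{j+i}\,dy .$$
The recursion for $\sigma_{j+i}$, inequality \eqref{T1}, and the bound $\sum_{i\ge0}r_{j+i}<2r_j$ give
$$\int_{W'}\sigma_{j+i}\,dy\le\Gamma^i\Big(\int_{Q^*}\sigma_j\,dy+\sum_{i'=1}^i\int_{Q^*}h_{j+i'}\,dy\Big).$$
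As $\Gamma/2\le3/4$, we conclude that
$$a_Q\le16\int_{Q^*}\sigma_j\,dy+16\sum_{i\ge1}\big(\tfrac34\big)^i\int_{Q^*}h_{j+i}\,dy .$$
By \eqref{duh}, the right-hand side equals $\sum_db_Q^d$.
\end{proof}

\subsection{Proof of the weak-to-strong principle}

We shall use a variant of the three lattice theorem of \cite{LN}. Write $Q^*=r_j(z+[0,11)^n)$ with $z\in\Z^n$, and sort these cubes into $11^n$ classes according to $z$ modulo $11$. The cubes of one class and one generation tile $\Rn$. Since $Nz\equiv z\pmod{11}$, each of them is a union of cubes of the same class and of the next generation. Thus \emph{two cubes $Q^*$ of the same class are either disjoint or nested}.

\begin{proof}[Proof of Theorem \ref{strong}]
\emph{Step 1. Reductions.} Inequality \eqref{S2} follows from \eqref{S1}. Indeed, on the set where $c\,c_02^k<|K*f|\le c\,c_02^{k+1}$, the integrand in \eqref{S2} is at most $\psi(x,2^k/E^\theta)$. By \eqref{Cprop}, its integral over this set is bounded by the $k$-th term of \eqref{S1}.

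Choose $\vartheta\in C_c^\infty(W(0,1))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $W(0,\frac12)$. Write $K=\sum_jK_j$, where $K_j=(\vartheta(\cdot/r_j)-\vartheta(\cdot/r_{j+1}))K$. If $Q$ has generation $j$ and $x\in Q$, then the entries of $C^{-1}r_j^{n-\alpha}K_j(x-\cdot)$ are eligible in the definition of $a_Q$. Hence
$$|K*f(x)|\le C\sum_{Q\ni x}r_Q^{\alpha-n}a_Q$$
wherever $I_\alpha|f|(x)<\infty$, which is $\mu$-a.e. by Theorem \ref{weak}.

Fix $j_0\in\Z$ and let $d\nu=|f|\,dy$. Let $\mathcal D$ be the family of cubes of generation at least $j_0$ with $\nu(Q^*)>0$, and set
$$V=\sum_{Q\in\mathcal D}r_Q^{\alpha-n}a_Q\chi_Q .$$
We shall find $C_1,C_2\ge1$ such that
\begin{equation}\label{goal}
\sum_{k\in\Z}\Cc\big(\{V>C_1c_02^k\},2^k\big)\le C_2E\quad\text{if }\int_{\Rn}\phi(y,|f|)\,dy\le E\text{ and }C_2E\in\I .
\end{equation}
This suffices. By convexity, one may apply \eqref{goal} to $f/C_2$ and $E/C_2$. One then lets $j_0\to-\infty$, using the continuity of $\Cc$ along increasing sequences of sets.

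\emph{Step 2. Medians.} Let $\rho=(\phi(y,|f|)+E\varpi)/|f|$ where $f\ne0$, and $\rho=1$ elsewhere. Then $0<\rho<\infty$ a.e. and $\int\rho\,d\nu\le2E$. By convexity,
\begin{equation}\label{rho}
\phi(y,t)\le\rho(y)\,t\qquad\text{if }0\le t\le|f(y)| .
\end{equation}
For $Q\in\mathcal D$, let $l(Q)$ be the largest integer $l$ such that $\nu(Q^*\cap\{\rho>2^l\})>\frac12\nu(Q^*)$. Thus
\begin{equation}\label{half}
\nu(Y_Q)\ge\tfrac12\nu(Q^*),\qquad\text{where }Y_Q=Q^*\cap\{\rho\le2^{l(Q)+1}\}.
\end{equation}
Let $\Omega_l$ be the union of the cubes $Q^*$ with $l(Q)=l$. Selecting the maximal ones in each of the $11^n$ classes shows that $\nu(\Omega_l)\le2\cdot11^n\,\nu(\{\rho>2^l\})$. Hence
\begin{equation}\label{sumO}
\sum_{l\in\Z}2^l\nu(\Omega_l)\le CE .
\end{equation}
Apply Proposition \ref{dec} to each $\Omega_l$, and denote the resulting numbers by $b_Q^d(\Omega_l)$. For $Q\in\mathcal D$ set $b_Q^d=\min\{a_Q,b_Q^d(\Omega_{l(Q)})\}$. Then $a_Q\le\sum_db_Q^d$ and $b_Q^d\le\nu(Q^*)$. By \eqref{d2} and \eqref{sumO},
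\begin{equation}\label{cost}
\sum_{Q\in\mathcal D}2^{l(Q)}b_Q^d\le C\Gamma^dE,\qquad
\sum_{R,\,l}2^l\max_{\substack{Q\in\ch_d(R)\cap\mathcal D\\ l(Q)=l}}b_Q^d\le C(\Gamma\kappa)^dE .
\end{equation}

\emph{Step 3. Truncation of the majorant.} Consider the pairs $\pi=(d,a)$ of integers with $0\le a\le d$. Let $\mathcal D_\pi$ consist of the cubes in $\mathcal D$ whose generation is congruent to $a$ modulo $d+1$. Then
$$V\le\sum_\pi V_\pi,\qquad\text{where}\quad V_\pi=\sum_{Q\in\mathcal D_\pi}v_Q\chi_Q,\quad v_Q=r_Q^{\alpha-n}b_Q^d .$$
The dependence on $\pi$ is omitted from quantities indexed by cubes. Set
$$\omega_d=(d+1)^3\Gamma^d,\qquad\lambda_d=C_3\,c_0\,\omega_d\,\kappa^{\theta d},$$
where $C_3$ will be chosen in Step 4. No other constant in Steps 3 and 4 depends on $C_3$.

Fix $\pi$. For $Q\in\mathcal D_\pi$, let $S_Q$ be the sum of $v_{Q'}$ over the finitely many $Q'\in\mathcal D_\pi$ that strictly contain $Q$. For $k\in\Z$ define
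$$v_{Q,k}=\big|[S_Q,S_Q+v_Q)\cap[\lambda_d2^{k-1},\lambda_d2^k)\big|,\qquad e_{Q,k}=2^{l(Q)}r_Q^{n-\alpha}\,v_{Q,k}.$$
Then $\sum_ke_{Q,k}=2^{l(Q)}b_Q^d$. The intervals $[S_Q,S_Q+v_Q)$ with $Q\ni x$ partition $[0,V_\pi(x))$. Hence
\begin{equation}\label{layer}
\sum_{Q\ni x}v_{Q,k}=\lambda_d2^{k-1}\qquad\text{if }V_\pi(x)>\lambda_d2^k .
\end{equation}

Divide $\mathcal D_\pi$ into groups, putting together the cubes which belong to the same family $\ch_d(R)$ and have the same value of $l(Q)$. The generations in $\mathcal D_\pi$ are $d+1$ apart, so $S_Q$ is constant on each group. In each group select one cube for which $b_Q^d$ is largest. This cube maximizes $e_{Q,k}$ in its group for all $k$ simultaneously. Define
$$\Sigma_{\pi,k}=\sum_{Q\in\mathcal D_\pi}e_{Q,k},\qquad P_{\pi,k}=\sum_{Q\text{ selected}}e_{Q,k}.$$
A point belongs to at most one cube of each group. Therefore
\begin{equation}\label{path}
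\sum_{Q\ni x}e_{Q,k}\le P_{\pi,k}\qquad\text{for every }x\in\Rn .
\end{equation}
By \eqref{cost}, $\sum_k\Sigma_{\pi,k}\le C\Gamma^dE$ and $\sum_kP_{\pi,k}\le C(\Gamma\kappa)^dE$. Consequently, the positive numbers
\begin{equation}\label{Ek}
E_k=2^{-|k|}E+\sum_{\pi=(d,a)}\frac{\Sigma_{\pi,k}+\kappa^{-d}P_{\pi,k}}{\omega_d}
\end{equation}
satisfy $\sum_kE_k\le C_2E$ for some $C_2\geq 1$. This fixes $C_2$, and it follows that $E_k\in\I$. Let $d\mu_k=\psi(x,2^k/E_k^\theta)\,d\mu$.

\emph{Step 4. The estimate for one level.} We claim that, for a suitable $C_3$,
\begin{equation}\label{claim}
\mu_k\big(\{V_\pi>\lambda_d2^k\}\big)\le\Sigma_{\pi,k}/\omega_d\qquad\text{for all $\pi$ and $k$.}
\end{equation}

Let $B_Q$ be the ball concentric with $Q$ and of radius $\sqrt n\,r_Q$. We first show that every finite chain $\mathcal F\subset\mathcal D_\pi$ of nested cubes, with smallest element $Q_0$, satisfies
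\begin{equation}\label{chain}
\sum_{Q\in\mathcal F}v_{Q,k}\le C\,\Lambda(B_{Q_0},\tau)\qquad\text{if }\tau>0\text{ and }\sum_{Q\in\mathcal F}e_{Q,k}\le\tau .
\end{equation}
To this end, define
$$g_Q=\frac{r_Q^{n-\alpha}v_{Q,k}}{2\nu(Y_Q)}\,|f|\,\chi_{Y_Q},\qquad g=\max_{Q\in\mathcal F}g_Q .$$
Since $r_Q^{n-\alpha}v_{Q,k}\le b_Q^d\le\nu(Q^*)$, inequality \eqref{half} gives $g_Q\le|f|$. By \eqref{rho} and the definition of $Y_Q$, we have $\int\phi(y,g_Q)\,dy\le e_{Q,k}$. Hence $\int\phi(y,g)\,dy\le\tau$. Let $z_0$ be the center of $Q_0$. If $Q\supset Q_0$ and $y\in Q^*$, then $\sqrt n\,r_{Q_0}+|y-z_0|\le7\sqrt n\,r_Q$. Summing a geometric progression gives $\sum_{Q\in\mathcal F}r_Q^{\alpha-n}\chi_{Q^*}\le Ck_{B_{Q_0}}$. Therefore
$$\sum_{Q\in\mathcal F}v_{Q,k}=2\sum_{Q\in\mathcal F}r_Q^{\alpha-n}\int_{Q^*}g_Q\,dy\le C\int_{\Rn}g\,k_{B_{Q_0}}\,dy,$$
and \eqref{chain} follows.

Now let $Z$ be the union of the cubes $Q\in\mathcal D_\pi$ such that
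$$\sum_{Q'\in\mathcal D_\pi,\ Q'\subset Q}e_{Q',k}>\omega_d\,\mu_k(Q).$$
The maximal such cubes are disjoint, and so $\mu_k(Z)\le\Sigma_{\pi,k}/\omega_d$. Fix $x\notin Z$, and write $P=P_{\pi,k}$. For $Q\in\mathcal D_\pi$ containing $x$, set
$$\tau(Q)=\sum_{Q'\in\mathcal D_\pi,\ x\in Q'\subset Q}e_{Q',k}.$$
By \eqref{path} and the choice of $x$, we have $\tau(Q)\le P$ and $\tau(Q)\le\omega_d\,\mu_k(Q)$. Every $Q\ni x$ with $v_{Q,k}>0$ belongs to one of the families
$$\mathcal F_i=\{Q\in\mathcal D_\pi:\ x\in Q,\ 2^{-i-1}P<\tau(Q)\le2^{-i}P\},\qquad i\ge0 .$$
These families are finite, because the numbers $\tau(Q)$ are the tails of a convergent series. Suppose that $\mathcal F_i$ is not empty. Considering its largest cube shows that $\sum_{Q\in\mathcal F_i}e_{Q,k}\le2^{-i}P$. Let $Q_i$ be its smallest cube, and let $\tau_i=2^{-i-1}P/\omega_d$. Then
$$\mu_k(B_{Q_i})\ge\mu_k(Q_i)>\tau_i .$$
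By \eqref{Ek}, $\tau_i\le2^{-i}\kappa^dE_k$, and in particular $\tau_i\in\I$. Inequality \eqref{chain} and Lemma \ref{use} give
$$\sum_{Q\in\mathcal F_i}v_{Q,k}\le C\Lambda(B_{Q_i},2\omega_d\tau_i)\le C\,c_0\,\omega_d\,2^k(2^{-i}\kappa^d)^\theta .$$
Summing over $i$, we obtain $\sum_{Q\ni x}v_{Q,k}\le C_4\,c_0\,\omega_d\,\kappa^{\theta d}\,2^k$. Choose $C_3=4C_4$. Then \eqref{layer} forces $V_\pi(x)\le\lambda_d2^k$, and \eqref{claim} is proved.

\emph{Step 5. Conclusion.} By \eqref{Gam},
$$\sum_\pi\lambda_d=C_3\,c_0\sum_{d\ge0}(d+1)^4(\Gamma\kappa^\theta)^d\le C_1c_0$$
for some $C_1\ge1$. The set $\{V>C_1c_02^k\}$ is thus covered by the sets $\{V_\pi>\lambda_d2^k\}$. By \eqref{claim} and \eqref{Ek}, its $\mu_k$-measure is at most $E_k$. This means that $\Cc(\{V>C_1c_02^k\},2^k)\le E_k$. Summing over $k$ yields \eqref{goal}.
\end{proof}

\section{Proof of the Sobolev inequalities}\label{last}

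Smooth functions need not be dense in the spaces under consideration. We therefore derive a representation formula directly for admissible functions.

\begin{proof}[Proof of Theorem \ref{sob}]
As in \cite{VS}, consider the homogeneous polynomials
$$P(\xi)=\det\big(\A(\xi)^T\A(\xi)\big),\qquad S(\xi)=\operatorname{adj}\big(\A(\xi)^T\A(\xi)\big)\A(\xi)^T,$$
and let $L(\xi)=P(\xi)\operatorname{Id}-\A(\xi)S(\xi)$. Then $S\A=P\operatorname{Id}$ and $L\A=0$. By ellipticity, $P(\xi)>0$ for $\xi\ne0$, and hence $\ker L(\xi)=\operatorname{ran}\A(\xi)$. Thus $L(D)$ is cocanceling, and $f=\A(D)u$ satisfies $L(D)f=0$.

The Fourier multiplier $(i\xi)^{\otimes(m-\alpha)}\otimes S(i\xi)/P(i\xi)$ is smooth outside the origin and homogeneous of degree $-\alpha\in(-n,0)$. Its convolution kernel $K$ is therefore a function which is smooth outside the origin and homogeneous of degree $\alpha-n$. A constant multiple of $K$ satisfies the assumption of Theorem \ref{strong}. It remains to prove that $\nabla^{m-\alpha}u=K*f$ $\mu$-a.e.

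We use the elementary estimate
\begin{equation}\label{avg}
\fint_{B(x,r)}|z-y|^{\alpha-n}\,dz\le C(r+|x-y|)^{\alpha-n}.
\end{equation}
By \eqref{avg} and \eqref{tail}, the function $K*f$ is locally integrable, $\fint_{B(0,R)}|K*f|\,dx\to0$, and $K*(f\chi_{B(0,R)})\to K*f$ in $L^1_{\rm loc}$ as $R\to\infty$. Passing to the limit in the identity for compactly supported data gives
$$P(D)(K*f)=\nabla^{m-\alpha}S(D)f=P(D)\nabla^{m-\alpha}u .$$
Each component of $h=\nabla^{m-\alpha}u-K*f$ thus solves the homogeneous elliptic equation $P(D)h=0$. By interior regularity and scaling,
$$\|h\|_{L^\infty(B(0,R/2))}\le C\fint_{B(0,R)}|h|\,dx .$$
Since $u$ is admissible, the right-hand side tends to $0$ along a sequence of radii diverging to infinity. Hence $h=0$ a.e.

Finally, let $x$ be such that $I_\alpha|f|(x)<\infty$. By \eqref{avg} and dominated convergence, the averages of $K*f$ over $B(x,r)$ converge to $K*f(x)$ as $r\to0$. By Theorem \ref{weak}, this applies to $\mu$-a.e. $x$.
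\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Theorems \ref{weak} and \ref{sob} show that (i) and (ii) are equivalent and imply (iii). Choosing $\A(D)=\nabla^\alpha$ shows that (iii) implies (iv).

Assume (iv). Fix $B=B(z,r)$, $E\in\I$, and a bounded function $g\ge0$ with bounded support such that $\int\phi(y,g)\,dy\le E$. Let $B^i$, $g_i$ and $t_i$ be as in \eqref{ann}. Choose $\vartheta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and a vector-valued homogeneous polynomial $\Pi$ of degree $m-\alpha$ with $|\nabla^{m-\alpha}\Pi|=1$. Define
$$u(x)=\delta\,\Pi(x-z)\sum_{i\ge0}|B^{i+1}|^{\alpha/n}\,t_i\,\vartheta\Big(\frac{x-z}{2^ir}\Big).$$
The degree of $\Pi$ is less than $m$. Hence the derivatives of order $m$ of the $i$-th term vanish outside $B^{i+1}\setminus B^i$, and by scaling they are bounded by $C\delta t_i$. We can thus choose $\delta>0$, independent of $B$, $E$ and $g$, so that
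$$|\A(D)u|\le\beta\sum_it_i\chi_{B^{i+1}\setminus B^i}.$$
By \eqref{J},
$$\int_{\Rn}\phi(x,|\A(D)u|)\,dx\le\sum_i\int_{B^{i+1}}\phi(x,\beta t_i)\,dx\le\sum_i\int_{\Rn}\phi(x,g_i)\,dx\le E .$$
On $B$, inequality \eqref{ann} gives
$$|\nabla^{m-\alpha}u|=\delta\sum_i|B^{i+1}|^{\alpha/n}t_i\ge\frac\delta C\int_{\Rn}g\,k_B\,dy .$$
Insert $u$ into \eqref{A2} and take the supremum over $g$, using the left-continuity of $\psi$. This yields \eqref{B}.
\end{proof}

\begin{thebibliography}{BMOPR}

\bibitem[ASW]{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, \emph{Sobolev martingales}, Rev. Mat. Iberoam. 37 (2021).

\bibitem[BCP]{BCP} V. Biliatto, J. Coacalle and T. Picon, \emph{Solvability of elliptic homogeneous linear equations with measure data in weighted Lebesgue spaces}, arXiv:2504.16626.

\bibitem[BMOPR]{BMOPR} S. Bortz, K. Moen, A. Olivo, C. P\'erez and E. Rela, \emph{Weighted Sobolev inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates}, arXiv:2603.05382.

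\bibitem[BB]{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. 9 (2007).

\bibitem[BVS]{BVS} P. Bousquet and J. Van Schaftingen, \emph{Hardy-Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. 63 (2014).

\bibitem[BCS1]{BCS1} D. Breit, A. Cianchi and D. Spector, \emph{Sobolev inequalities for canceling operators}, arXiv:2501.07874.

\bibitem[BCS2]{BCS2} D. Breit, A. Cianchi and D. Spector, \emph{Riesz potential estimates under co-canceling constraints}, arXiv:2512.06352.

\bibitem[C96]{C96} A. Cianchi, \emph{A sharp embedding theorem for Orlicz-Sobolev spaces}, Indiana Univ. Math. J. 45 (1996).

\bibitem[C97]{C97} A. Cianchi, \emph{Boundedness of solutions to variational problems under general growth conditions}, Comm. Partial Differential Equations 22 (1997).

\bibitem[CD]{CD} A. Cianchi and L. Diening, \emph{Sobolev embeddings in Musielak-Orlicz spaces}, arXiv:2311.15350.

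\bibitem[DP]{DP} P. De N\'apoli and T. Picon, \emph{Stein-Weiss inequality in $L^1$ norm for vector fields}, arXiv:2012.00067.

\bibitem[GK]{GK} M. Gabidzashvili and V. Kokilashvili, \emph{Two weight weak type inequalities for fractional-type integrals}, preprint, Czechoslovak Academy of Sciences, Prague, 1989.

\bibitem[GRV]{GRV} F. Gmeineder, B. Rai\c t\u a and J. Van Schaftingen, \emph{On limiting trace inequalities for vectorial differential operators}, Indiana Univ. Math. J. 70 (2021).

\bibitem[HH17]{HH17} P. Harjulehto and P. H\"ast\"o, \emph{The Riesz potential in generalized Orlicz spaces}, Forum Math. 29 (2017).

\bibitem[HH19]{HH19} P. Harjulehto and P. H\"ast\"o, \emph{Orlicz spaces and generalized Orlicz spaces}, Lecture Notes in Math. 2236, Springer, 2019.

\bibitem[HS]{HS} F. Hernandez and D. Spector, \emph{Fractional integration and optimal estimates for elliptic systems}, Calc. Var. Partial Differential Equations 63 (2024).

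\bibitem[HYY]{HYY} P. Hu, D. Yang and W. Yuan, \emph{Endpoint Lorentz inequality for Riesz potentials with respect to general measures}, arXiv:2610.23154.

\bibitem[KV]{KV} H. Kempka and J. Vyb\'iral, \emph{Lorentz spaces with variable exponents}, Math. Nachr. 287 (2014).

\bibitem[LN]{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019).

\bibitem[Ma]{Ma} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, Springer, 2011.

\bibitem[Or]{Or} D. Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal. 11 (1962).

\bibitem[SW]{SW} E. Sawyer and R. L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. 114 (1992).

\bibitem[SS]{SS} D. Spector and D. Stolyarov, \emph{On dimension stable spaces of measures}, arXiv:2405.10728.

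\bibitem[St1]{St1} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, arXiv:2010.05297.

\bibitem[St2]{St2} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.

\bibitem[VS]{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. 15 (2013).

\end{thebibliography}
\end{document}
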